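# Shaking Cavities Beyond Perturbation Theory: Universal Gaussian Gates and a Least-Area Limit on Entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

The non-uniform motion of a rigid cavity entangles the modes of the quantum field inside it. This effect has mostly been studied to low order in the acceleration, where the motion acts as a weak quantum gate. Here we determine what rigid motion in (1+1) dimensions can achieve, with no expansion in the acceleration and no truncation of the modes.

For a scalar field of any non-zero mass, shaking with arbitrarily small acceleration approximates every Gaussian gate. Any two modes can be entangled as strongly as desired, and the degradation caused by any earlier journey can be undone. For the massless field, the entanglement that motion creates between two given modes from the vacuum is bounded, and the optimal value is given by a least-area problem for plane curves. For the two lowest modes, the supremum of the coherent-state teleportation fidelity is exactly $2\pi/(2\pi+1)$. We also determine the gates available for the massive Dirac field.

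## Introduction

### Aims and Earlier Work

The rigid cavity of Bruschi, Fuentes and Louko [2] is a standard localized system in relativistic quantum information. Friis's thesis [1] develops its theory in powers of $h=\mathbf a_c L$, the product of the proper acceleration at the centre and the proper length. The main results are that motion generates negativity of order $h$ within one cavity, and degrades the entanglement between two cavities at order $h^2$. Repeating a trajectory $N$ times enhances these effects, but the analysis requires $Nh\ll1$. The thesis closes by asking whether quantum information can be processed by motion alone.

Squeezing and beam-splitting gates were identified to leading order in Refs. [3, 4], and Ref. [5] combined them into cluster states, again perturbatively. Exact coefficients for one switch to uniform acceleration are known for the massless field [6]. For a wall oscillating at a fixed resonance, the slow-variation approximation gives unbounded squeezing for non-equidistant spectra and saturation for the equidistant one [7]. The accompanying entanglement was studied in Refs. [8, 9, 10]. These works concern particular trajectories and do not determine what can be reached over all trajectories. Universal schemes based on moving qubits [11] use a different system.

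Our methods draw on control theory, where a single non-relativistic particle in a moving box is known to be controllable [12, 13]. We borrow resonant averaging [14], energy estimates by the total variation of the control [15], the treatment of controls as quadratic forms [16], and recurrence [17]. The single-particle theorems do not cover the field, whose evolution is confined to Gaussian unitaries and whose transition frequencies are infinitely degenerate on Fock space.

### Outline

Section 1 constructs the exact evolution for all $|h|<2$. Section 2 proves universality for the massive scalar field (Theorem 1), which answers the question of Ref. [1] for Gaussian processing. Section 3 gives the optimal limits for the massless field (Theorems 2 and 3). Section 4 treats the Dirac field (Theorem 4). We use units with $\hbar=c=1$ and $L=\pi$, and denote the mass by $\mu$.

## 1 The Rigid Cavity at Finite Acceleration

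### 1.1 The Hamiltonian — Scalar Field

Let $\tau$ be the proper time at the centre, let $y\in[0,\pi]$ be the proper distance from the left wall, and put $\xi=y/\pi-\frac12$. Inside a rigid cavity the metric is $ds^2=-(1+h(\tau)\xi)^2d\tau^2+dy^2$, where $|h|<2$. A real scalar field with Dirichlet conditions obeys

$$\partial_\tau\phi=(1+h\xi)\Pi,\qquad \partial_\tau\Pi=\partial_y\big[(1+h\xi)\partial_y\phi\big]-\mu^2(1+h\xi)\phi .\tag{1.1}$$

The Hamiltonian $\frac12\int(1+h\xi)(\Pi^2+\phi'^2+\mu^2\phi^2)\,dy$ is therefore exactly linear in $h$.

We expand in the functions $e_n=\sqrt{2/\pi}\,\sin ny$, with frequencies $\omega_n=\sqrt{n^2+\mu^2}$, and put

$$X_{mn}=\int\xi e_me_n\,dy,\qquad Y_{mn}=\int\xi(e_m'e_n'+\mu^2e_me_n)\,dy .$$

Integration by parts gives $Y_{mn}=\frac12(\omega_m^2+\omega_n^2)X_{mn}$. Moreover $X_{mn}=-8mn/[\pi^2(m^2-n^2)^2]$ for odd $m+n$, and $X_{mn}=0$ otherwise. After normal ordering,

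$$H(h)=H_0+hK,\qquad H_0=\sum_n\omega_na_n^\dagger a_n,$$

$$K=\sum_{m,n}\Big[A_{mn}a_m^\dagger a_n+\tfrac12B_{mn}(a_m^\dagger a_n^\dagger+a_ma_n)\Big].\tag{1.2}$$

Here $A+B=\omega^{-1/2}Y\omega^{-1/2}$ and $A-B=\omega^{1/2}X\omega^{1/2}$, with $\omega=\operatorname{diag}(\omega_n)$. The entries vanish for even $m+n$. For odd $m+n$,

$$A_{mn}=-\frac{2mn}{\pi^2\sqrt{\omega_m\omega_n}\,(\omega_m-\omega_n)^2},\qquad B_{mn}=-\frac{2mn}{\pi^2\sqrt{\omega_m\omega_n}\,(\omega_m+\omega_n)^2}.\tag{1.3}$$

The first-order Minkowski to Rindler coefficients of Ref. [1] are $\alpha^{(1)}_{mn}=A_{mn}/(\omega_m-\omega_n)$ and $\beta^{(1)}_{mn}=-B_{mn}/(\omega_m+\omega_n)$.

Since $\sum B_{mn}^2=\infty$, we must treat $K$ as a quadratic form. Let $\mathbb F$ be the Fock space and $\mathbb F_0$ the span of the occupation number states. Let $\mathcal Q$ be the space of finite-energy vectors, with $\|\psi\|_{\mathcal Q}^2=\langle\psi,(H_0+1)\psi\rangle$, and let $\mathcal Q^*$ be its dual. Only finitely many occupation number states lie below any given energy, so the embedding $\mathcal Q\subset\mathbb F$ is compact. We write $K_N$ for (1.2) with $m,n\le N$.

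**Lemma 1.** *For every $\kappa>\frac12$ there is a constant $C$ such that $\pm K\le\kappa H_0+C$ and $\pm K_N\le\kappa H_0+C$ for all $N$, as quadratic forms.*

*Proof.* We complete a square, as in Ref. [18]. Let $c=\pm1/\kappa$, and let $P=\omega+cA$ and $R=cB$ be restricted to the first $N$ modes. Since $|\xi|\le\frac12$, we have $\pm X\le\frac12$ and $\pm Y\le\frac12\omega^2$. Hence $P\pm R\ge(1-|c|/2)\,\omega>0$, which implies $RP^{-1}R\le P$.

For the vector of operators $d=P^{1/2}a+P^{-1/2}Ra^\dagger$ we obtain

$$0\le\sum_nd_n^\dagger d_n\le2\,a^\dagger Pa+a^\dagger Ra^\dagger+aRa+\operatorname{Tr}(RP^{-1}R).$$

Therefore $H_0+cK_N\ge-c^2b/(2-|c|)$, where

$$b=\sum_{m,n}\frac{B_{mn}^2}{\omega_n}\le\frac4{\pi^4}\sum_{m,n}\frac{m}{(m+n)^4}<\infty .$$

Each vector of $\mathbb F_0$ involves finitely many modes, so the same bound holds for $K$ on $\mathbb F_0$. It extends to $\mathcal Q$ by density. ∎

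For constant $|h|<2$, the lemma defines $H(h)$ as a self-adjoint operator with form domain $\mathcal Q$.

The truncations $H_0+hK_N$ converge to $H(h)$ in the strong resolvent sense. Indeed, after a constant shift their forms are uniformly equivalent to $\|\cdot\|_{\mathcal Q}^2$. Also $K_N\psi\to K\psi$ in $\mathcal Q^*$, first for $\psi\in\mathbb F_0$ and then for all $\psi\in\mathcal Q$.

The truncated classical flows converge to the flow of (1.1) in the energy space by the Trotter–Kato theorem, with finite sine sums as a core. Since Weyl operators are strongly continuous, $e^{-i\tau H(h)}$ implements that flow. It is thus the basic building block of Ref. [1], to all orders in $h$.

### 1.2 General Travel Scenarios

**Definition 1.** A *travel scenario* is a function $h$ of bounded variation on an interval $[0,T]$, with $\sup|h|<2$.

For a step function $h$, let $U_h(\tau)$ be the ordered product of the building blocks.

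**Lemma 2.** *This definition extends to all travel scenarios. The operators $U_h(\tau)$ are unitary. For $\psi\in\mathcal Q$, the vector $U_h(\tau)\psi$ solves the Schrödinger equation in $\mathcal Q^*$, and*

$$\|U_h(\tau)\psi\|_{\mathcal Q}\le Ce^{C\operatorname{Var}h}\|\psi\|_{\mathcal Q},\tag{1.4}$$

*where $C$ depends only on $\mu$ and on a bound for $\sup|h|$ that is smaller than 2.*

*Proof.* By Lemma 1, for a suitable $C_0$ the forms $q_h=H(h)+C_0$ are uniformly equivalent to $\|\cdot\|^2_{\mathcal Q}$ and satisfy $q_{h'}\le(1+C|h-h'|)\,q_h$. Each building block conserves its own form. This gives (1.4) for step functions.

For two step functions,

$$\partial_\tau\langle U_h\psi,U_{h'}\psi\rangle=i(h-h')\langle U_h\psi,KU_{h'}\psi\rangle .$$

Hence $\|(U_h-U_{h'})\psi\|^2\le C'\|h-h'\|_{L^1}\|\psi\|_{\mathcal Q}^2$, where $C'$ depends on the bounds for the suprema and variations. The same estimate holds for the adjoints.

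A general $h$ is an $L^1$ limit of step functions with no larger supremum or variation. Their propagators converge strongly to a unitary. Both (1.4) and the integrated Schrödinger equation pass to the limit. ∎

We write $U_h=U_h(T)$. The following scenarios will suffice for all our constructions.

**Definition 2.** Fix $0<h_*<2$. A *shake* is a scenario $h(\tau)=\varepsilon\cos\Omega\tau$, with $|\varepsilon|\le h_*$, that lasts a whole number of periods. An *$h_*$-shaking* is a finite sequence of shakes and periods of rest.

The rapidity during a shake is $(\varepsilon/\pi\Omega)\sin\Omega\tau$. Every shaking therefore returns the cavity to rest at its initial position.

## 2 Motion Generates Every Gaussian Gate

In this section $\mu>0$. All closures are taken within the unitary group of $\mathbb F$, in the strong topology.

Let $\mathcal R$ be the closure of the set of propagators of $h_*$-shakings, multiplied by arbitrary phases. Let $\mathcal G$ be the closure of the group generated by phases and by the operators $e^{-iG}$, where $G$ is Hermitean and quadratic in finitely many mode operators. We call the elements of $\mathcal G$ *Gaussian gates*. Displacements are not included.

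### 2.1 Resonant Shaking

We need only two properties of the spectrum:

$$\omega_{n+1}-\omega_n\ \text{ is positive and increases strictly to }1,\qquad\omega_m+\omega_n>1.\tag{2.1}$$

For $\Omega>0$ define

$$K_\Omega^+=\sum_{\omega_m-\omega_n=\Omega}A_{mn}a_m^\dagger a_n+\tfrac12\sum_{\omega_m+\omega_n=\Omega}B_{mn}a_m^\dagger a_n^\dagger,\qquad K_\Omega=K_\Omega^++(K_\Omega^+)^\dagger .$$

Both sums are finite. For the first, note that $\omega_{n+d}-\omega_n$ is strictly increasing in $n$ and is at least $d(\omega_2-\omega_1)$.

**Lemma 3.** *Fix $s\in\mathbb R$. Let $U_j$ be the propagator of the shake with frequency $\Omega$, duration $T=2\pi j/\Omega$ and amplitude $\varepsilon=2s/T$. Then $e^{iTH_0}U_j\to e^{-isK_\Omega}$ strongly as $j\to\infty$.*

*Proof.* For $\psi\in\mathcal Q$ and $\sigma\in[0,1]$ put $\psi_j(\sigma)=e^{i\sigma TH_0}U_j(\sigma T)\psi$. Then

$$i\partial_\sigma\psi_j=2s\cos(\Omega T\sigma)\,e^{i\sigma TH_0}Ke^{-i\sigma TH_0}\psi_j .\tag{2.2}$$

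The variation of the shake is $4|s|\Omega/\pi$, independently of $j$. By Lemmas 1 and 2, $\psi_j$ is uniformly bounded in $\mathcal Q$, and $\partial_\sigma\psi_j$ is uniformly bounded in $\mathcal Q^*$.

We have $\|\cdot\|^2\le\|\cdot\|_{\mathcal Q}\|\cdot\|_{\mathcal Q^*}$, and $\mathcal Q\subset\mathbb F$ is compact. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence that converges in $\mathbb F$, uniformly in $\sigma$. Its limit $\psi_\infty$ is bounded in $\mathcal Q$.

Test (2.2) against an occupation number state $\chi$ of energy $E$, and insert occupation number states $\chi'$ of energies $E'$:

$$i\partial_\sigma\langle\chi,\psi_j\rangle=s\sum_{\chi'}2\cos(\Omega T\sigma)\,e^{i(E-E')T\sigma}\langle\chi,K\chi'\rangle\langle\chi',\psi_j\rangle .$$

Since $K\chi\in\mathcal Q^*$, the terms with $E'>\Lambda$ have a sum that tends to zero as $\Lambda\to\infty$, uniformly in $j$ and $\sigma$. Finitely many terms remain. After integration over $\sigma$, the Riemann–Lebesgue lemma removes all of them except those with $|E-E'|=\Omega$. Thus $i\partial_\sigma\psi_\infty=sK_\Omega\psi_\infty$ in $\mathcal Q^*$.

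This equation has only one $\mathcal Q$-bounded solution with the given initial value. Indeed, the difference $\delta$ of two solutions obeys $\partial_\sigma\|\delta\|^2=2\operatorname{Re}\langle\delta,-isK_\Omega\delta\rangle=0$. The function $e^{-i\sigma sK_\Omega}\psi$ is such a solution, because $K_\Omega$ is quadratic in finitely many modes. Hence the whole sequence converges to it. Unitarity extends the convergence from $\mathcal Q$ to $\mathbb F$. ∎

### 2.2 Universality

For special masses several transitions share one frequency. The next proof separates them, so no genericity assumption is needed.

**Theorem 1.** *For every $\mu>0$ and every $0<h_*<2$ we have $\mathcal R=\mathcal G$. This group contains the propagator of every travel scenario.*

*Proof.* The set $\mathcal R$ is a closed semigroup. By simultaneous Diophantine approximation there are times $\tau_j\to\infty$ with $e^{-i\omega_n\tau_j}\to1$ for every $n$. Then $e^{-i(\tau_j-\tau)H_0}\to e^{i\tau H_0}$ strongly, so $\mathcal R$ contains the free evolution for both signs of time. By Lemma 3 it contains $e^{-isK_\Omega}$ for all real $s$.

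Let $\mathfrak g$ consist of the Hermitean finite-mode quadratic operators $G$, with constant terms allowed, such that $e^{-isG}\in\mathcal R$ for all real $s$. The Gaussian gates on $N$ modes form a strongly continuous representation of a finite-dimensional Lie group. Those that lie in $\mathcal R$ together with their inverses form a closed subgroup. Hence $\mathfrak g$ is a real Lie algebra under $i[\cdot,\cdot]$.

The complexification $\mathfrak g_{\mathbb C}$ is closed under adjoints and under conjugation by $e^{i\tau H_0}$. It contains every $K_\Omega$, and therefore also its positive-frequency part $K^+_\Omega$. Write $N_m=a_m^\dagger a_m$.

*Step 1: high modes.* Only finitely many pairs with $m-n\ge2$ have $\omega_m-\omega_n<1$. This holds because $\omega_{n+d}-\omega_n$ tends to $d$ and is at least $d(\omega_2-\omega_1)$. By (2.1), there is therefore an $n_0$ such that, for $n\ge n_0$, the frequency $\Omega=\omega_{n+1}-\omega_n$ belongs to no other transition.

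For these frequencies $K_\Omega^+=A_{n+1,n}a_{n+1}^\dagger a_n\neq0$. Commutators with the adjoints give $N_m-N_{m'}\in\mathfrak g$ for all $m,m'\ge n_0$.

*Step 2: low modes.* Let $G\in\mathfrak g_{\mathbb C}$ and $m\ge n_0$. Choose $m'\ge n_0$ to be a mode that does not occur in $G$. Then

$$[N_m,G]=[N_m-N_{m'},G]\in\mathfrak g_{\mathbb C}.$$

On quadratic operators, the eigenvalues of $[N_m,\cdot\,]$ lie in $\{-2,\dots,2\}$. Its spectral projections are polynomials in it, so they preserve $\mathfrak g_{\mathbb C}$.

Given $l<n_0$, choose $m\ge n_0$ with $m+l$ odd, and put $\Omega=\omega_m-\omega_l$. A pair term containing $a_m^\dagger$ has frequency greater than $\Omega$. The component of $K_\Omega^+$ with eigenvalue $+1$ is therefore the single non-zero term $A_{ml}a_m^\dagger a_l$.

All modes are now connected by available hopping terms. Their commutators give $a_m^\dagger a_n$ and $N_m-N_n$ for all $m\ne n$.

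*Step 3: pair creation.* The projections of Step 2 are now available for every mode. Take $\Omega=\omega_1+\omega_2$ and project $K_\Omega^+$ onto eigenvalue $+1$ for both $N_1$ and $N_2$. This leaves $B_{12}a_1^\dagger a_2^\dagger\ne0$.

Commutators with hopping terms give every $a_m^\dagger a_n^\dagger$, including those with $m=n$. Finally, $[a_1a_2,a_1^\dagger a_2^\dagger]=N_1+N_2+1$ supplies the individual number operators. Thus $\mathfrak g$ contains all Hermitean finite-mode quadratic operators, and $\mathcal G\subset\mathcal R$.

Conversely, $e^{-i\tau(H_0+hK_N)}$ is a finite-mode gate times the free evolution of the remaining modes, so it lies in $\mathcal G$. The limits taken in Section 1 show that $U_h\in\mathcal G$ for every travel scenario. In particular $\mathcal R\subset\mathcal G$. ∎

### 2.3 Generation and Recovery of Entanglement

The approximation is uniform on inputs of bounded energy, even if they are entangled with another system.

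**Corollary 1.** *Let $V\in\mathcal G$ and $E,\delta>0$. There are an $h_*$-shaking with propagator $U$ and a phase $\theta$ such that*

$$\big\|\big(\mathbb 1\otimes(U-e^{i\theta}V)\big)\Psi\big\|\le\delta$$

*for every auxiliary system and every joint unit vector $\Psi$ with $\langle H_0\rangle_\Psi\le E$.*

*Proof.* The component of $\Psi$ with cavity energy above $\Lambda$ has norm at most $\sqrt{E/\Lambda}$. The subspace of $\mathbb F$ below $\Lambda$ is finite-dimensional, and strong convergence is uniform on it. ∎

**Generation.** Every pure Gaussian state of finitely many modes with zero first moments can be approximated from the vacuum, with the other modes left in their vacuum. For Gaussian states, norm convergence implies convergence of the characteristic functions, and hence of the covariance matrices. Any two modes, of either relative parity, can therefore approach a two-mode squeezed state with any squeezing parameter $r$. Their negativity $\frac12(e^{2r}-1)$ is unbounded, and the teleportation fidelity approaches 1.

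**Recovery.** Suppose Rob's cavity is entangled with Alice's and follows any travel scenario $h$, however long or violent. Since $U_h^{-1}\in\mathcal G$, a subsequent shaking with arbitrarily small acceleration restores the joint state to any prescribed accuracy. Rob needs to know his trajectory and a bound on the energy, but not the state.

**Higher dimensions.** In a rectangular cavity accelerated along one axis, the transverse Dirichlet modes decouple. Each behaves as a (1+1)-dimensional field with squared mass $\mu^2+k_\perp^2>0$ [1]. Theorem 1 thus applies within any one transverse sector, even for a massless field.

## 3 A Least-Area Limit — Massless Scalar Field

We now set $\mu=0$ and start from the vacuum. The spectrum is equidistant, so (2.1) fails.

### 3.1 Motion as a Map of the Circle

Following Moore [19], we unfold the cavity into a circle $y\in[-\pi,\pi]$ by writing

$$\phi(y)=\Phi(y)-\Phi(-y),\qquad\Pi(y)=\Phi'(-y)-\Phi'(y).$$

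Equation (1.1) then says that $\Phi$ is transported along

$$\dot y=1+h(\tau)\,\xi(|y|),\qquad\xi(|y|)=-\frac4{\pi^2}\sum_{n\text{ odd}}\frac{\cos ny}{n^2}.\tag{3.1}$$

The flow over $[0,T]$ is an orientation-preserving bi-Lipschitz map $f_h$ of the circle. Its Lipschitz constant is at most $\exp(\int|h|\,d\tau/\pi)$.

For a Lipschitz function $g=\sum_n\hat g_ne^{iny}$ define

$$J(g)=\oint g\,d\Phi=\sum_{n\ge1}\sqrt{\pi n}\,(\hat g_{-n}a_n+\hat g_na_n^\dagger),\qquad D(g)=\pi\sum_{n\in\mathbb Z}|n||\hat g_n|^2 .$$

The quantity $D(g)$ is the Dirichlet energy $\frac12\int|\nabla g|^2$ of the harmonic extension of $g$ to the unit disc. This description of the field by the space $H^{1/2}$ is standard [20]. For real $u$ and $v$,

$$U_h^\dagger J(u)U_h=J(u\circ f_h),\qquad\langle0|J(u)^2|0\rangle=\tfrac12D(u),\qquad[J(u),J(v)]=\frac1{2i}\oint u\,dv .\tag{3.2}$$

Fix finitely many modes. For a circle map $f$, let $\Gamma_f$ be their covariance matrix, determined by the variances $\frac12D(u\circ f)$. Let $\mathrm{Diff}$ be the group of smooth orientation-preserving diffeomorphisms of the circle.

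**Lemma 4.** *The following sets of covariance matrices have the same closure: those reached by $h_*$-shakings, those reached by arbitrary travel scenarios, and $\{\Gamma_f:f\in\mathrm{Diff}\}$.*

*Proof.* Say that $f_j\to f$ *boundedly* if the convergence is uniform and the Lipschitz constants are bounded. For smooth $u$, the functions $u\circ f_j$ then converge in $L^2$ and are bounded in $H^1$. They therefore converge in $H^{1/2}$, so $\Gamma_{f_j}\to\Gamma_f$. Mollification shows that every $f_h$ is a bounded limit of elements of $\mathrm{Diff}$.

It remains to approximate every $\Gamma_f$ by shakings. Consider a shake with odd frequency $n$, duration $T\in2\pi\mathbb N$ and amplitude $2s/T$. In the variable $z=y-\tau$, Eq. (3.1) becomes

$$\dot z=\frac{2s}T\cos(n\tau)\,\xi(|z+\tau|).$$

We apply first-order periodic averaging for Lipschitz vector fields [21]. As $T\to\infty$, the flow converges boundedly to the time-one flow of $-(4s/\pi^2n^2)\cos(nz)\,\partial_z$.

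Periods of rest give all rotations, and bounded limits are closed under composition. Hence every element of the group generated by rotations and by the flows of $\cos(nz)\partial_z$, with $n$ odd, is a bounded limit of shakings.

This group is dense in $\mathrm{Diff}$. The fields $\ell_n=e^{inz}\partial_z$ obey $[\ell_m,\ell_n]=i(n-m)\ell_{m+n}$, so $\ell_{\pm1}$ and $\ell_{\pm3}$ generate all trigonometric vector fields. By the product and commutator formulas for flows, the $C^1$ closure of the group contains the flow of every smooth field. Each $f\in\mathrm{Diff}$ is joined to the identity by a smooth isotopy, and is thus a limit of products of such flows. Since $\Gamma_f$ is continuous in the $C^1$ topology, the lemma follows. ∎

### 3.2 Variances and Areas

A pair of quadratures $J(u),J(v)$ defines a closed plane curve $\gamma=(u,v)$. By (3.2), the sum of their variances is $\frac12D(\gamma\circ f)$, where $D(\gamma)=D(u)+D(v)$. Minimizing this over $f$ is precisely Douglas's formulation of Plateau's problem [22].

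Define the least spanning area by

$$\mathcal A(\gamma)=\inf_\Psi\int|\det\nabla\Psi|,$$

where $\Psi$ ranges over Lipschitz maps from the closed unit disc to $\mathbb R^2$ with boundary values $\gamma$. For a linear map $M$ we have $\mathcal A(M\gamma)=|\det M|\,\mathcal A(\gamma)$. Let $w(x)$ be the winding number of $\gamma$ about $x$. The degree formula gives

$$\mathcal A(\gamma)\ge\int|w|\,d^2x .\tag{3.3}$$

The next lemma is classical [22, 23]. We include the argument because our curves intersect themselves.

**Lemma 5.** *For every smooth closed plane curve, $\inf_{f\in\mathrm{Diff}}D(\gamma\circ f)=\mathcal A(\gamma)$.*

*Proof.* We have $\frac12|\nabla\Psi|^2\ge|\det\nabla\Psi|$, and area is unchanged by reparametrizing the disc. This proves "$\ge$".

For the converse we may take $\Psi$ smooth, since area is continuous in $W^{1,2}$. Give the disc the smooth metric $\Psi^*\delta+\epsilon^2\delta$, where $\delta$ is the Euclidean metric. Uniformization provides an orientation-preserving conformal diffeomorphism $\Theta$ from the closed Euclidean disc onto it.

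The energy of $\Psi\circ\Theta$ is at most the area of this metric, which tends to $\int|\det\nabla\Psi|$ as $\epsilon\to0$. Replacing $\Psi\circ\Theta$ by the harmonic extension of its boundary values can only lower the energy. ∎

For example, the curve $(\cos ky,0)$ spans no area. A single quadrature can therefore be squeezed without limit, although its variance saturates at the fixed resonance studied in Ref. [7]. Entanglement requires two quadratures to be squeezed at once, and here the area is an obstruction.

### 3.3 The Optimal Negativity

Fix two modes $k<l$. Their pairs of quadratures correspond to the curves

$$\gamma=\gamma_k+\gamma_l,\qquad\gamma_n(y)=M_n\begin{pmatrix}\cos ny\\ \sin ny\end{pmatrix},$$

with real $2\times2$ matrices $M_n$. Let $\sigma_n=\pi n\det M_n$ be the signed area of $\gamma_n$. The signed area of $\gamma$ is then $\sigma_k+\sigma_l$. Define

$$\nu_{kl}=\inf_{\gamma:\ \sigma_k\ne\sigma_l}\frac{\mathcal A(\gamma)}{|\sigma_k-\sigma_l|}.\tag{3.4}$$

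**Theorem 2.** *We have $0<\nu_{kl}\le1$. The supremum over all travel scenarios of the negativity created from the vacuum between modes $k$ and $l$ is*

$$\sup\mathcal N=\frac{1-\nu_{kl}}{2\nu_{kl}}<\infty .$$

*The supremum over $h_*$-shakings is the same, for every $h_*$.*

*Proof.* The negativity is $\max\{0,(1-\nu_-)/2\nu_-\}$, where $\nu_-$ is the smallest symplectic eigenvalue of the partially transposed covariance matrix [1]. By Williamson's theorem, $\nu_-$ is the largest $\nu$ with $\Gamma+i\nu\tilde\Sigma\ge0$. Here $\tilde\Sigma$ is the symplectic form with the sign of mode $l$ reversed.

Test this inequality on complex vectors, whose real and imaginary parts define a pair of quadratures. By (3.2),

$$\nu_-(\Gamma_f)=\inf_{\gamma:\ \sigma_k\ne\sigma_l}\frac{D(\gamma\circ f)}{|\sigma_k-\sigma_l|}.$$

Lemmas 4 and 5 now give $\inf\nu_-=\nu_{kl}$. Taking $M_l=0$ shows that $\nu_{kl}\le1$. It remains to prove positivity.

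Put $S_n=\frac12M_nM_n^T$. If $\sigma_k\ne\sigma_l$, the curve does not lie on a line, so $S_k+S_l>0$. The ratio in (3.4) is invariant under invertible linear maps. We may therefore normalize $S_k+S_l=\mathbb 1$, which leaves a compact set of curves.

Suppose that the ratio tends to zero along a sequence. Then $\mathcal A\to0$, and we may assume that the curves converge. For each polynomial $\rho$, Green's theorem shows that $\int\rho w\,d^2x$ is a polynomial in the entries of $M_k$ and $M_l$. By (3.3) it is bounded by a constant times $\mathcal A$. All moments of the limiting winding number thus vanish, so that $w=0$ almost everywhere. In particular $\sigma_k+\sigma_l=0$ in the limit.

*Step 1: the limiting ellipses are degenerate.* We use Lüroth's theorem, as is done in trigonometric moment problems [24]. Suppose that $\det M_l\ne0$ in the limit. After a linear map, $u=\cos ly+\dots$ and $v=\sin ly+\dots$, where the dots have frequency $k$. Both are Laurent polynomials in $z=e^{iy}$, and $\mathbb C(u,v)=\mathbb C(W)$ for some rational function $W(z)$.

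The ratio $v/u$ equals $i$ at $z=0$ and $-i$ at $z=\infty$, so $W(0)\ne W(\infty)$. After a Möbius transformation, $W(0)=0$ and $W(\infty)=\infty$. As a function of $W$, $u$ then has poles at $0$ and $\infty$. Since $u$ is finite for $z\ne0,\infty$, the function $W$ has no other zeros or poles. Hence $W=cz^d$ with $d\ge1$.

It follows that $\gamma$ runs $d$ times, in the same direction, around a curve with finitely many self-intersections. The winding number jumps by $d$ across this curve, contradicting $w=0$.

Thus $\sigma_l=\sigma_k=0$ in the limit. Both $S_k$ and $\mathbb 1-S_k$ are then singular, which means that

$$\operatorname{Tr}S_k\to1,\qquad\det S_k\to0 .\tag{3.5}$$

*Step 2: a moment identity.* For any normalized curve, let $\rho(x,x')=x^T\operatorname{adj}(S_k)\,x'$ and $\rho(x)=\rho(x,x)$. Green's theorem gives

$$4\int\rho w\,d^2x=\oint\rho(\gamma)\,\gamma\times\gamma'\,dy .$$

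We have $\gamma\times\gamma'=(\sigma_k+\sigma_l)/\pi+I$, where $I=\gamma_k\times\gamma_l'+\gamma_l\times\gamma_k'$ contains only the frequencies $l\pm k$. The function $\rho(\gamma_k)=2\det S_k$ is constant, and $\rho(\gamma_l)$ contains only the frequencies $0$ and $2l$. Neither contributes when averaged against $I$.

Denote averages over $y$ by a bar. Then

$$\overline{\gamma_n\gamma_n^T}=S_n,\qquad\overline{\gamma_n\gamma_n'^T}=\frac{\sigma_n}{2\pi}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Since $k\neq l$, the average of a quadratic expression in $\gamma_k$ times one in $\gamma_l$ factorizes. We obtain $\overline{\rho(\gamma)}=\operatorname{Tr}S_k$ and

$$\overline{2\rho(\gamma_k,\gamma_l)\,I}=\frac1\pi\Big[2\sigma_l\det S_k+\sigma_k(\operatorname{Tr}S_k-2\det S_k)\Big].$$

Combining these gives

$$4\int\rho w\,d^2x=3(\sigma_k+\sigma_l)\operatorname{Tr}S_k+(\sigma_k-\sigma_l)(\operatorname{Tr}S_k-4\det S_k).\tag{3.6}$$

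By (3.3), both the left-hand side and $\sigma_k+\sigma_l$ are bounded by a constant times $\mathcal A$. By (3.5), the last bracket tends to 1. Hence $|\sigma_k-\sigma_l|\le C\mathcal A$ far along the sequence, which is a contradiction. ∎

### 3.4 The Optimal Teleportation Fidelity

Let modes 1 and 2 serve as the resource for the standard unit-gain teleportation of coherent states. Write $a_n=(q_n+ip_n)/\sqrt2$, and let $V$ be the matrix of symmetrized second moments of $q_1+q_2$ and $p_2-p_1$. The fidelity is [25, 1]

$$\mathcal F=\det(\mathbb 1+V)^{-1/2}.$$

The EPR variance $\Delta=\frac12\operatorname{Tr}V$ equals 1 in the vacuum. It equals $e^{-2r}$ in a suitably phased two-mode squeezed state.

**Theorem 3.** *For the two lowest modes of the massless field, starting from the vacuum,*

$$\inf\Delta=\frac1{2\pi},\qquad\sup\mathcal F=\frac{2\pi}{2\pi+1}\approx0.863 .$$

*The extrema may be taken over all travel scenarios or over $h_*$-shakings. Local phase rotations do not change them.*

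*Proof.* Identifying $\mathbb R^2$ with $\mathbb C$, we have $a_1^\dagger+a_2=J(\gamma)/\sqrt\pi$ for

$$\gamma(y)=e^{iy}+\tfrac1{\sqrt2}\,e^{-2iy}.$$

Hence $\Delta=D(\gamma\circ f)/2\pi$. Local phases only rotate $\gamma$ and shift its parameter. We claim that $\mathcal A(\gamma)=1$.

For distinct points $z,z'$ of the unit circle, equality of their images reduces to $\sqrt2\,z^2z'^2=z+z'$. Taking moduli shows that their arguments are $c\pm\pi/4$ for some $c$, and the equation then gives $e^{3ic}=1$. There are thus exactly three double points, all transversal. They split $\gamma$ into three simple loops, with parameters $|y-c|\le\pi/4$, and one simple central curve.

Since $\gamma\times\gamma'=-\cos(3y)/\sqrt2$, each loop has signed area

$$-\frac1{2\sqrt2}\int_{-\pi/4}^{\pi/4}\cos3y\,dy=-\frac16 .$$

The total signed area is zero, so the central curve has signed area $+\frac12$.

From $|\gamma|^2=\frac32+\sqrt2\cos3y$, the central curve lies in $|x|^2\le\frac12$ and the loops lie in $|x|^2\ge\frac12$. No loop can enclose the central region, whose area is larger. The central region is therefore disjoint from the interiors of the loops, and $\int|w|=\frac12+3\cdot\frac16=1$.

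Filling each of the four Jordan domains once, and joining the fillings at the double points, gives a spanning disc of area 1. Together with (3.3), this proves the claim. Lemmas 4 and 5 give $\inf\Delta=1/2\pi$.

For the fidelity, Lemma 5 applied to $M\gamma$ gives

$$\sqrt{\det V}=\inf_{\det M=1}\tfrac12\operatorname{Tr}(MVM^T)=\inf_{\det M=1}\frac{D(M\gamma\circ f)}{2\pi}\ge\frac1{2\pi}.$$

Also $(1+\sqrt{\det V})^2\le\det(\mathbb 1+V)\le(1+\Delta)^2$. Consequently

$$\frac1{1+\Delta}\le\mathcal F\le\frac{2\pi}{2\pi+1},$$

and the left-hand side approaches the right-hand side as $\Delta\to1/2\pi$. ∎

The limits in Theorems 2 and 3 use only that the evolution reparametrizes the circle. They therefore also hold for non-rigid mirror motions that act by a bi-Lipschitz circle map. Gentle rigid shaking already approaches the best values that such motions allow.

## 4 Gates from Motion — Dirac Field

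Finally, consider a Dirac field of mass $\mu>0$ with MIT bag boundary conditions. Its one-particle Hamiltonian in the co-moving frame is exactly $H_D+\frac h2\{\xi,H_D\}$, where $H_D$ is the inertial Hamiltonian [1, 26].

The positive frequencies are $\omega_n=\sqrt{k_n^2+\mu^2}$ for $n\ge0$, where

$$n+1=k_n+\frac1\pi\arctan\frac{k_n}\mu ,$$

and $\omega_{-1-n}=-\omega_n$. Treating $n$ as a continuous variable, $dn/d\omega=(\omega/k)(1+\mu/\pi\omega^2)$ decreases strictly to 1. Also $k_n>n+\frac12$. Hence the positive frequencies satisfy (2.1).

The off-diagonal matrix elements of $\frac12\{\xi,H_D\}$ are $\omega_m-\omega_n$ times the first-order Bogoliubov coefficients of Refs. [1, 26]. The diagonal elements vanish by parity. With $\lambda_n=|k_n|/\sqrt{\pi^2\omega_n^2+\pi\mu}$, the published coefficients simplify to give the matrix elements

$$-\lambda_m\lambda_n\,\frac{\omega_m+\omega_n}{(\omega_m-\omega_n)^2}\qquad(m,n\in\mathbb Z,\ m+n\text{ odd}),$$

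and zero for even $m+n$.

For $n\ge0$, let $b_n$ and $c_n$ annihilate the particle and the antiparticle of energy $\omega_n$. Define

$$E_{mn}=b_m^\dagger b_n+c_m^\dagger c_n,\qquad P_{mn}=b_m^\dagger c_n^\dagger+c_m^\dagger b_n^\dagger=-P_{nm}.$$

Then $H_0=\sum_n\omega_nE_{nn}$ and

$$K=\sum_{m+n\text{ odd}}A_{mn}E_{mn}+\sum_{\substack{m<n\\ m+n\text{ even}}}B_{mn}(P_{mn}+P_{mn}^\dagger),$$

where now

$$A_{mn}=-\lambda_m\lambda_n\frac{\omega_m+\omega_n}{(\omega_m-\omega_n)^2},\qquad B_{mn}=-\lambda_m\lambda_n\frac{\omega_m-\omega_n}{(\omega_m+\omega_n)^2}.$$

**Theorem 4.** *For each $\mu>0$ there is an $h_0>0$ with the following property. For $0<h_*\le h_0$, the closure of the $h_*$-shakings, with phases, is the closed group generated by phases and by the gates $e^{-iG}$, where $G$ is a Hermitean finite linear combination of the $E_{mn}$, $P_{mn}$ and $P_{mn}^\dagger$. This group contains the propagator of every travel scenario with $\sup|h|\le h_0$.*

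*Proof.* We first replace Lemma 1. The entries of $\omega^{-1/2}A\omega^{-1/2}$ are bounded by $C|m-n|^{-3/2}$, so this matrix is bounded by Schur's test. The first sum in $K$ is therefore form-bounded by $H_0$.

The pair-creation part is $\sum_{m,n}B_{mn}b_m^\dagger c_n^\dagger$, summed over even $m+n$. The anticommutation relations and the Cauchy–Schwarz inequality give

$$\Big|\sum_{m,n}B_{mn}\langle\psi,b_m^\dagger c_n^\dagger\psi\rangle\Big|\le\Big(\sum_{m,n}\frac{B_{mn}^2}{\omega_n}\Big)^{1/2}\|H_0^{1/2}\psi\|\,\|\psi\| .$$

The sum converges because $|B_{mn}|\le C/(m+n+1)$. Thus $\pm K\le\kappa(H_0+1)$ for some $\kappa$, uniformly under truncation.

Choose $h_0<\min\{2,1/\kappa\}$. The construction of Section 1, Lemma 3 and Steps 1 and 2 of Theorem 1 then apply with $E_{mn}$ in place of $a_m^\dagger a_n$, since the commutation relations are the same.

In Step 3 we take $\Omega=\omega_0+\omega_2$, which isolates $B_{02}P_{02}\ne0$. The relations

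$$[E_{mn},P_{pq}]=\delta_{np}P_{mq}+\delta_{nq}P_{pm},\qquad[P_{02},P_{02}^\dagger]=E_{00}+E_{22}-2$$

produce all the remaining generators. The converse inclusion follows by truncation, as before. ∎

For any $k\ne l$, shaking can therefore approximate the state

$$e^{\frac\pi4(P_{kl}-P_{kl}^\dagger)}|0\rangle=\tfrac12(1+b_k^\dagger c_l^\dagger)(1+c_k^\dagger b_l^\dagger)|0\rangle .$$

Here particle mode $k$ and antiparticle mode $l$ are maximally entangled, whereas the negativities found in Ref. [1] are of order $h$ or $h^2$.

The restriction $k\ne l$ is necessary. All the generators conserve charge and are invariant under the exchange $b\leftrightarrow c$. This exchange reverses the sign of $b_kc_k$, so $\langle b_kc_k\rangle=0$ in every state reached from the vacuum. Charge conservation removes the other off-diagonal elements of the reduced state of these two modes, which is therefore separable. This makes exact the first-order selection rule observed in Ref. [1].

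## Conclusions

The weak gates found perturbatively for the rigid cavity generate, for every non-zero mass, all Gaussian gates of the scalar field. Arbitrarily small accelerations suffice, both to create unbounded entanglement and to reverse the effect of any journey. For the massive Dirac field, the available gates are those generated by quadratic operators that respect charge and charge conjugation, and they create Bell pairs from the vacuum.

The massless scalar field in (1+1) dimensions behaves differently. No trajectory entangles two given modes beyond the least-area value (3.4), and gentle shaking approaches that value. For the two lowest modes this limits EPR squeezing to $10\log_{10}2\pi\approx8$ dB.

Our results assume ideal walls and give no bound on the duration of a general gate. We have not evaluated $\nu_{kl}$ in closed form, and we have not treated the simultaneous control of several transverse sectors in higher dimensions.
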